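\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\Capa}{\mathrm{Cap}_{r,q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{An Elementary Proof of the Quasi-sure Non-self-intersection
of the Brownian Signature Path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boedihardjo, Geng, Liu and Qian showed that the signature path of
$d$-dimensional Brownian motion, truncated at degree $n$, has no
self-intersections outside a set of zero $(r,q)$-capacity whenever
$\binom{n+d-1}{n}>rq+4$. We give a short proof of this theorem. It is based
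on a family of exactly $\binom{n+d-1}{n}$ linear functionals of the signature
which are Gaussian under successive conditioning, and on explicit test
functions of finitely many Brownian increments. It needs neither H\"ormander's
theorem, nor Meyer's inequalities, nor quantitative rough path estimates.
\end{abstract}

\section{Introduction}

The \textit{signature} of a path $x:[0,1]\rightarrow\R^{d}$, which goes back
to Chen \cite{Chen54}, is the value at $t=1$ of the \textit{signature path}
\[
S(x)_{0,t}=\sum_{m=0}^{\infty}\int_{0<t_{1}<\cdots<t_{m}<t}
dx_{t_{1}}\otimes\cdots\otimes dx_{t_{m}}.
\]
It determines $x$ up to tree-like pieces. This is due to Hambly and Lyons
\cite{HL10} for paths of bounded variation, and to Boedihardjo, Geng, Lyons
and Yang \cite{BGLY16} for weakly geometric rough paths. Tree-like pieces of
$x$ correspond to loops of its signature path, so the uniqueness problem for a
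random path leads to a question about self-intersections. For Brownian motion,
almost-sure uniqueness was obtained by Le Jan and Qian \cite{LQ13} through a
reconstruction of the path.

Self-intersections of Brownian motion itself have a longer history. Kakutani
\cite{Kakutani44} excluded them almost surely for $d\geqslant5$, and
Dvoretzky, Erd\H{o}s and Kakutani \cite{DEK50} for $d=4$. For the
$(1,2)$-capacity on Wiener space they were excluded by Fukushima
\cite{Fukushima84} for $d\geqslant7$ and by Lyons \cite{Lyons86} for $d=6$.
Takeda \cite{Takeda84} treated the $(r,q)$-capacity under the condition
$d>rq+4$; see Li and Qian \cite{LiQ18} for fractional Brownian motion.

Boedihardjo, Geng, Liu and Qian \cite{BGLQ16} extended Takeda's theorem to the
signature path truncated at degree $n$, with $\binom{n+d-1}{n}$ in place of
$d$. Their proof has three parts. A maximal inequality is derived from the
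quantitative form of Lyons' extension theorem and a dyadic bound on
$p$-variation. A small ball estimate is derived from a Lie bracket computation
and a quantitative H\"ormander theorem. The two are combined by Kakutani's
sub-division, using the sub-additivity of the $q$-th power of the capacity,
which is obtained from Meyer's inequalities.

The aim of this paper is to prove the same theorem without these tools. We
keep Kakutani's plan of detecting a double point on a fine grid, and we make
three changes.

First, we look only at the integrals
\[
\int_{0}^{t}(w_{u}^{1})^{a_{1}}\cdots(w_{u}^{j-1})^{a_{j-1}}\,dw_{u}^{j},
\qquad1\leqslant j\leqslant d,\quad a_{1}+\cdots+a_{j-1}\leqslant n-1.
\]
There are exactly $\binom{n+d-1}{n}$ of them, and those taken against $w^{j}$
are Gaussian given $w^{1},\dots,w^{j-1}$. The small ball estimate thus reduces
to bounding a Gaussian density. Second, one logarithmic test function handles
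all pairs of grid points at once, and this replaces the sub-additivity of the
$q$-th power. Third, on each grid we use the polygonal approximation of $w$
over that same grid. A single chaining argument then controls both the
oscillation in time and the approximation error. All test functions are
continuous, so quasi-continuous versions are never needed.

The individual devices have familiar sources. Conditioning on one coordinate
is classical for L\'evy's area. Tail bounds for Gram matrices of iterated
integrals, more general than the one we prove, appear in the appendix of
Kusuoka and Stroock \cite{KS85}. The logarithm of a sum is the usual smooth
substitute for a maximum. The chaining is Kolmogorov's. Bounding capacities
through even powers of polynomials, and separating derivatives from small ball
events by H\"older's inequality, are steps taken from \cite{BGQ16} and
\cite{BGLQ16}.

Section 2 states the theorem and the standard facts we use, and Section 3
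contains the proof. In Section 4 we observe that, if H\"ormander's theorem is
allowed, the same argument gives the sharper condition anticipated at the end
of \cite{BGLQ16}.

\section{Formulation of Main Result}

We use the setting of \cite{BGLQ16}; see \cite{Malliavin97,Nualart06} for
background. Fix $d\geqslant2$, $r\in\mathbb{N}$ and $q>1$. Let $W$ be the
space of continuous paths $w=(w^{1},\dots,w^{d}):[0,1]\rightarrow\R^{d}$ with
$w_{0}=0$, with the uniform topology and the Wiener measure $\Prob$. We write
$D$ for the Malliavin derivative and $|\cdot|$ for Euclidean and
Hilbert--Schmidt norms. A \textit{polynomial functional} is a polynomial in
finitely many elements of $W^{*}$. The space $\mathbb{D}_{r,q}$ is the
completion of the polynomial functionals under the norm
\[
\|F\|_{r,q}=\Big(\sum_{l=0}^{r}\E\big[|D^{l}F|^{q}\big]\Big)^{1/q}.
\]
It contains every smooth function of finitely many elements of $W^{*}$ whose
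derivatives have polynomial growth, and $D$ acts on these by the chain rule.

The \textit{capacity} $\Capa(O)$ of an open set $O$ is the infimum of
$\|F\|_{r,q}$ over all $F\in\mathbb{D}_{r,q}$ such that, almost surely,
$F\geqslant0$ on $W$ and $F\geqslant1$ on $O$. For an arbitrary set one takes
the infimum over its open supersets. A set is \textit{slim} if its capacity
vanishes for all $(r,q)$, and \textit{quasi-surely} means outside a slim set.
The capacity is monotone and countably sub-additive. If
$F\in\mathbb{D}_{r,q}$ is continuous and non-negative, then $\{F>\lambda\}$ is
open, so the definition gives
\begin{equation}
\Capa(F>\lambda)\leqslant\lambda^{-1}\|F\|_{r,q},\qquad\lambda>0.
\label{eq:cheb}
\end{equation}

We also need the equivalence of norms on a finite sum of Wiener chaoses (see
\cite{Nualart06}, Sections 1.2 and 1.4). If $V$ is a vector-valued polynomial
functional of degree at most $m$, then
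\begin{equation}
\|D^{l}V\|_{L^{p}}\leqslant C_{m,l,p}\|V\|_{L^{2}},\qquad
l\geqslant0,\quad1\leqslant p<\infty.\label{eq:hyper}
\end{equation}
By Fatou's lemma, the case $l=0$ extends to $L^{2}$-limits of such
functionals.

Let $\mathcal{D}_{k}=\{i2^{-k}:0\leqslant i\leqslant2^{k}\}$, let $w^{(k)}$ be
the piecewise linear interpolation of $w$ over $\mathcal{D}_{k}$, and let
$S_{n}$ denote the signature truncated at degree $n$. The Brownian rough path
$\mathbf{w}$ is defined as the limit of $S_{2}(w^{(k)})$ in $p$-variation,
$2<p<3$. This limit exists on a set $W_{0}$ with slim complement
(\cite{Inahama06}; see also \cite{BGQ16}, Theorem 2.1). As Lyons' extension is
continuous \cite{Lyons98}, the Brownian signature path is given for
$w\in W_{0}$ by
\begin{equation}
S_{n}(\mathbf{w})_{0,t}=\lim_{k\rightarrow\infty}S_{n}(w^{(k)})_{0,t},
\qquad\text{uniformly in }t\in[0,1].\label{eq:def}
\end{equation}
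We use (\ref{eq:def}) only as the definition of the object in the theorem. No
rate of convergence or modulus of continuity is assumed.

\begin{thm}[\cite{BGLQ16}, Theorem 2.1]\label{thm:main}
Let $n\geqslant1$, and let $\mathcal{O}_{n}$ be the set of $w\in W_{0}$ such
that $S_{n}(\mathbf{w})_{0,s}=S_{n}(\mathbf{w})_{0,t}$ for some
$0\leqslant s<t\leqslant1$. If
\[
\binom{n+d-1}{n}>rq+4,
\]
then $\Capa(\mathcal{O}_{n})=0$. Consequently, quasi-surely the Brownian
signature path has no self-intersections.
\end{thm}

\begin{rem}
As explained in \cite{BGLQ16}, the last assertion combines with the
deterministic results of \cite{BGLY16} to show that, quasi-surely,
$\mathbf{w}$ has no tree-like pieces and $w$ is determined by its signature up
to reparametrization.
\end{rem}

\section{Proof of the Main Theorem}

We introduce the integrals described above, prove a chaining estimate and a
small ball estimate for their polygonal approximations, and then compare the
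two. Throughout, $n$ is fixed and $N=\binom{n+d-1}{n}$. Constants $C$ may
depend on $n,d,r,q$ and on the parameters $\alpha,\gamma,\delta$ below, but
not on $k$ or on time variables.

\subsection{A Triangular Family of Integrals}

For $1\leqslant j\leqslant d$ and $x\in\R^{d}$, let $M_{j}(x)\in\R^{N_{j}}$ be
the column of all monomials of degree at most $n-1$ in $x^{1},\dots,x^{j-1}$,
listed by increasing degree. In particular $M_{1}=1$. We have
\[
N_{1}+\cdots+N_{d}=\sum_{j=1}^{d}\binom{n+j-2}{j-1}=N.
\]
Define $\R^{N}$-valued processes $Z$ and $Z^{(k)}$ through their $d$ blocks
\[
Z_{t}^{j}=\int_{0}^{t}M_{j}(w_{u})\,dw_{u}^{j},\qquad
Z_{t}^{(k),j}=\int_{0}^{t}M_{j}(w_{u}^{(k)})\,dw_{u}^{(k),j}.
\]
The second integral is an ordinary one, and $Z_{t}^{(k)}$ is a polynomial
functional of degree at most $n$. The first is an It\^o integral, which we
only need almost surely. Let $\mathcal{F}_{j}$ be the $\sigma$-algebra
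generated by the whole paths $w^{1},\dots,w^{j}$, with $\mathcal{F}_{0}$
trivial. Given $\mathcal{F}_{j-1}$, the block $Z_{t}^{j}$ is a Wiener integral
of a deterministic function.

\begin{lem}\label{lem:basic}
(1) There is a linear map $\pi$ such that
$Z_{t}^{(k)}=\pi S_{n}(w^{(k)})_{0,t}$ for all $w$, $k$ and $t$.

(2) We have $\|Z_{t}-Z_{s}\|_{L^{2}}\leqslant C|t-s|^{1/2}$ for
$s,t\in[0,1]$, and $\|Z_{t}^{(k)}-Z_{t}\|_{L^{2}}\leqslant C2^{-k/2}$ for
$t\in\mathcal{D}_{k}$.
\end{lem}

\begin{proof}
(1) For a piecewise linear path $x$ starting at the origin, write
$x_{u}^{i_{1}}\cdots x_{u}^{i_{l}}$ as an integral over $[0,u]^{l}$ and cut
this cube into $l!$ simplices. This expresses
$\int_{0}^{t}x^{i_{1}}\cdots x^{i_{l}}dx^{j}$ as a fixed sum of signature
coordinates of degree $l+1$.

(2) The first bound is It\^o's isometry. For the second, let $f_{u}$ be the
average of $M_{j}(w_{v}^{(k)})$ over $v$ in the interval of the $k$-th dyadic
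partition containing $u$. Then $f$ is $\mathcal{F}_{j-1}$-measurable, and
$Z_{t}^{(k),j}=\int_{0}^{t}f_{u}dw_{u}^{j}$ for $t\in\mathcal{D}_{k}$.
Conditioning on $\mathcal{F}_{j-1}$ gives
\[
\E\big[|Z_{t}^{(k),j}-Z_{t}^{j}|^{2}\big]
=\int_{0}^{t}\E\big[|f_{u}-M_{j}(w_{u})|^{2}\big]du.
\]
For $u,v$ in the same interval, the coordinates of $w_{v}^{(k)}-w_{u}$ are
centered Gaussians of variance at most $2^{-k}$. Since
$|M_{j}(x)-M_{j}(y)|\leqslant C(1+|x|+|y|)^{n}|x-y|$, the integrand is at most
$C2^{-k}$.
\end{proof}

\subsection{A Chaining Estimate}

Let $0<\alpha<1/2$ and put $\eta_{k}=2^{-\alpha k}$. Write $[t]_{k}$ for the
largest point of $\mathcal{D}_{k}$ not exceeding $t$, and define
\[
\mathcal{A}_{k}=\Big\{w:\max_{t\in\mathcal{D}_{k+1}}
\big|Z_{t}^{(k+1)}-Z_{[t]_{k}}^{(k)}\big|>\frac{\eta_{k}-\eta_{k+1}}{3}\Big\}.
\]

\begin{prop}\label{prop:chain}
We have $\sum_{k}\Capa(\mathcal{A}_{k})<\infty$.
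\end{prop}

\begin{proof}
Fix an integer $m$ with $m(1-2\alpha)>1$. By Lemma \ref{lem:basic}, each of
the $2^{k+1}+1$ differences $V$ in the maximum satisfies
$\|V\|_{L^{2}}\leqslant C2^{-k/2}$. Applying (\ref{eq:hyper}) to the
polynomial $|V|^{2m}$ and then to $V$, we get
\[
\big\||V|^{2m}\big\|_{r,q}\leqslant C\|V\|_{L^{4m}}^{2m}\leqslant C2^{-mk}.
\]
Hence (\ref{eq:cheb}) gives
$\Capa(\mathcal{A}_{k})\leqslant C2^{k}2^{-mk}\eta_{k}^{-2m}
=C2^{-k(m(1-2\alpha)-1)}$, which is summable.
\end{proof}

\subsection{A Small Ball Capacity Estimate}

We begin with an estimate under the Wiener measure.

\begin{lem}\label{lem:neg}
For $0<\gamma<N$ and $0<\delta<1$, we have
\[
\sup_{t-s\geqslant\delta}\E\big[|Z_{t}-Z_{s}|^{-\gamma}\big]<\infty.
\]
\end{lem}

\begin{proof}
For an interval $I\subseteq[0,1]$, put
$\Gamma_{j}(I)=\int_{I}M_{j}(w_{u})M_{j}(w_{u})^{T}du$. Given
$\mathcal{F}_{j-1}$, the vector $Z_{t}^{j}-Z_{s}^{j}$ is Gaussian with
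covariance $\Gamma_{j}([s,t])$. We first show that the determinant of this
matrix is rarely small.

If $\Gamma_{j}([0,1])$ is singular, then the continuous curve
$u\mapsto M_{j}(w_{u})$ lies in a hyperplane through the origin, so the square
matrix with columns $M_{j}(w_{i/N_{j}})$, $1\leqslant i\leqslant N_{j}$, has
zero determinant. Distinct monomials are linearly independent, so this
determinant is a non-zero polynomial in the non-degenerate Gaussian vector
$(w_{i/N_{j}})_{i}$, and it vanishes with probability zero. We may therefore
fix $c>0$ such that $\Prob(\det\Gamma_{j}([0,1])<c)\leqslant1/2$ for every
$j$.

By the binomial theorem, $M_{j}(x+y)=A_{j}(x)M_{j}(y)$, where $A_{j}(x)$ is
triangular with unit diagonal. Thus $\det\Gamma_{j}([a,b])$ is unchanged when
$w_{u}$ is replaced by $w_{u}-w_{a}$. It follows that these determinants are
independent over non-overlapping intervals. By Brownian scaling, it also
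follows that $\det\Gamma_{j}([a,b])$ has the law of
$(b-a)^{\kappa_{j}}\det\Gamma_{j}([0,1])$ for a constant $\kappa_{j}>0$. Let
$\kappa=\max_{j}\kappa_{j}$. Given an integer $K\geqslant1$, choose $K$
non-overlapping intervals $I\subseteq[s,t]$ of length $\delta/K$. For each of
them $\Gamma_{j}([s,t])\geqslant\Gamma_{j}(I)\geqslant0$ as quadratic forms,
so $\det\Gamma_{j}([s,t])\geqslant\det\Gamma_{j}(I)$. Therefore
\[
\Prob\big(\det\Gamma_{j}([s,t])<\lambda\big)\leqslant2^{-K},\qquad
\text{where }\lambda=c(\delta/K)^{\kappa}.
\]

Now let $0<\varepsilon<1$. The event
\[
E_{j}=\big\{|Z_{t}^{j}-Z_{s}^{j}|\leqslant\varepsilon,\
\det\Gamma_{j}([s,t])\geqslant\lambda\big\}
\]
belongs to $\mathcal{F}_{j}$. Bounding the conditional Gaussian density by its
maximum gives
$\Prob(E_{j}\,|\,\mathcal{F}_{j-1})\leqslant\varepsilon^{N_{j}}\lambda^{-1/2}$.
Conditioning successively for $j=d,\dots,1$, we obtain
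\[
\Prob(|Z_{t}-Z_{s}|\leqslant\varepsilon)
\leqslant d2^{-K}+\Prob(E_{1}\cap\cdots\cap E_{d})
\leqslant d2^{-K}+\varepsilon^{N}\lambda^{-d/2}.
\]
With $K=\lceil N\log_{2}(1/\varepsilon)\rceil$, the right hand side is at most
$C\varepsilon^{N}(1+\log(1/\varepsilon))^{\kappa d/2}$. This is integrable
against $\varepsilon^{-\gamma-1}d\varepsilon$ on $(0,1)$, and the lemma
follows.
\end{proof}

The next lemma passes from negative moments to capacity. Its constant does not
depend on the number of functionals involved.

\begin{lem}\label{lem:union}
Let $(V_{i})$ be a finite family of $\R^{N}$-valued polynomial functionals,
and put $Y_{i}=1+\sum_{l=1}^{r}|D^{l}V_{i}|$. For $\gamma>0$ and
$0<\eta\leqslant1$,
\[
\Capa\Big(\min_{i}|V_{i}|<\eta\Big)^{q}\leqslant C\eta^{\gamma-rq}
\sum_{i}\E\Big[\frac{Y_{i}^{rq}}{(\eta+|V_{i}|)^{\gamma}}\Big],
\]
where $C$ depends only on $N,r,q$ and $\gamma$.
\end{lem}

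\begin{proof}
Let $\psi(x)=(1+|x|^{2})^{-\gamma/2}$, and set
\[
g_{i}=\psi(V_{i}/\eta),\qquad G=1+\sum_{i}g_{i},\qquad F=\log G.
\]
Then $F\in\mathbb{D}_{r,q}$ is continuous and non-negative, and
$F>\log(1+2^{-\gamma/2})$ on the set in question. By (\ref{eq:cheb}), it is
enough to estimate $\|F\|_{r,q}^{q}$.

Each derivative of $\psi$ is bounded by a constant times $\psi$, so the chain
rule gives $|D^{l}g_{i}|\leqslant Cg_{i}(Y_{i}/\eta)^{l}$ for $l\leqslant r$.
Let $1\leqslant l\leqslant m\leqslant r$. The weights $g_{i}/G$ have sum at
most one, so by H\"older's inequality
\[
\frac{|D^{l}G|}{G}\leqslant C\sum_{i}\frac{g_{i}}{G}
\Big(\frac{Y_{i}}{\eta}\Big)^{l}
\leqslant C\Big(\sum_{i}\frac{g_{i}}{G}
\Big(\frac{Y_{i}}{\eta}\Big)^{mq}\Big)^{\frac{l}{mq}}.
\]
Up to permutations of indices, $D^{m}\log G$ is a fixed linear combination of
tensor products of factors $D^{l}G/G$ whose orders $l$ add up to $m$. Since
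$G\geqslant1$ and $Y_{i}/\eta\geqslant1$, we conclude that
\[
|D^{m}F|^{q}\leqslant C\sum_{i}g_{i}(Y_{i}/\eta)^{rq}.
\]
This also holds for $m=0$, because $(\log(1+x))^{q}\leqslant Cx$ for
$x\geqslant0$. It remains to use
$g_{i}\leqslant C\eta^{\gamma}(\eta+|V_{i}|)^{-\gamma}$ and take expectations.
\end{proof}

For $0<\delta<1$, define
\[
\mathcal{B}_{k}=\Big\{w:\big|Z_{t}^{(k)}-Z_{s}^{(k)}\big|<\eta_{k}
\text{ for some }s,t\in\mathcal{D}_{k}\text{ with }t-s\geqslant\delta\Big\}.
\]

\begin{prop}\label{prop:ball}
For $0<\gamma<N$, we have
$\Capa(\mathcal{B}_{k})^{q}\leqslant C4^{k}\eta_{k}^{\gamma-rq}$.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:union} with $\eta=\eta_{k}$ to the at most $4^{k}$
increments $V=Z_{t}^{(k)}-Z_{s}^{(k)}$ in the definition of $\mathcal{B}_{k}$.
It suffices to bound each expectation by a constant. Put $U=Z_{t}-Z_{s}$ and
$R=1+|U-V|/\eta_{k}$. Then $|U|\leqslant(\eta_{k}+|V|)R$, so
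\[
\E\Big[\frac{Y^{rq}}{(\eta_{k}+|V|)^{\gamma}}\Big]
\leqslant\E\big[|U|^{-\gamma}R^{\gamma}Y^{rq}\big].
\]
By Lemma \ref{lem:basic}, $\|V\|_{L^{2}}\leqslant C$ and
$\|U-V\|_{L^{2}}\leqslant C\eta_{k}$, and $U$ is an $L^{2}$-limit of
polynomial functionals of degree at most $n$. By (\ref{eq:hyper}), every
moment of $Y$ and of $R$ is therefore bounded uniformly in $k,s,t$. By Lemma
\ref{lem:neg}, $|U|^{-\gamma}$ is uniformly bounded in $L^{\tau}$ for any
fixed $1<\tau<N/\gamma$. H\"older's inequality finishes the proof.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\gamma$ with $rq+4<\gamma<N$, and then $\alpha<1/2$ with
$\alpha(\gamma-rq)>2$. Fix $0<\delta<1$, and let $\mathcal{O}_{n,\delta}$ be
the set of $w\in W_{0}$ such that
$S_{n}(\mathbf{w})_{0,s}=S_{n}(\mathbf{w})_{0,t}$ for some $s,t$ with
$t-s\geqslant2\delta$. We claim that
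\begin{equation}
\mathcal{O}_{n,\delta}\subseteq\mathcal{B}_{k}\cup
\bigcup_{l\geqslant k}\mathcal{A}_{l}\qquad\text{whenever }2^{-k}\leqslant\delta.
\label{eq:cover}
\end{equation}

Indeed, let $w\in\mathcal{O}_{n,\delta}$ lie in no $\mathcal{A}_{l}$ with
$l\geqslant k$, and put $z_{u}=\pi S_{n}(\mathbf{w})_{0,u}$. By
(\ref{eq:def}) and Lemma \ref{lem:basic} (1), the continuous paths
$Z^{(l)}(w)$ converge uniformly to $z$. Hence
$Z_{[u]_{l}}^{(l)}\rightarrow z_{u}$ for every $u$, and
\[
\big|z_{u}-Z_{[u]_{k}}^{(k)}\big|\leqslant\sum_{l\geqslant k}
\big|Z_{[u]_{l+1}}^{(l+1)}-Z_{[u]_{l}}^{(l)}\big|
\leqslant\sum_{l\geqslant k}\frac{\eta_{l}-\eta_{l+1}}{3}=\frac{\eta_{k}}{3}.
\]
As $z_{s}=z_{t}$, we get $|Z_{[t]_{k}}^{(k)}-Z_{[s]_{k}}^{(k)}|<\eta_{k}$.
Moreover $[t]_{k}-[s]_{k}\geqslant\delta$, so $w\in\mathcal{B}_{k}$. This
proves (\ref{eq:cover}).

By Propositions \ref{prop:chain} and \ref{prop:ball},
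\[
\Capa(\mathcal{O}_{n,\delta})\leqslant C2^{-k(\alpha(\gamma-rq)-2)/q}
+\sum_{l\geqslant k}\Capa(\mathcal{A}_{l})\longrightarrow0
\qquad\text{as }k\rightarrow\infty.
\]
Taking the union over $\delta=1/2,1/3,\dots$ gives
$\Capa(\mathcal{O}_{n})=0$.

Finally, if the full signature path of $w\in W_{0}$ intersects itself, then
$w\in\mathcal{O}_{n}$ for every $n$. Since $\binom{n+d-1}{n}\geqslant n+1$,
the set of such $w$ has zero capacity for every $(r,q)$.
\end{proof}

\section{Final Remarks}

The proof of Lemma \ref{lem:neg} uses independent increments and scaling.
Unlike \cite{BGLQ16}, we have therefore made no attempt to cover other
Gaussian processes.

On the other hand, the particular choice of $Z$ matters only in Lemmas
\ref{lem:basic} and \ref{lem:neg}. In Section 4 of \cite{BGLQ16} it is
suggested that $\binom{n+d-1}{n}$ could be replaced by the dimension of the
free nilpotent group $G^{n}(\R^{d})$. Our argument confirms this if we admit
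one further known result, a consequence of H\"ormander's theorem:
$\log S_{n}(\mathbf{w})_{0,1}$ has a smooth density on the Lie algebra of
$G^{n}(\R^{d})$ (see for instance \cite{BFO20}). This result was not used for
Theorem \ref{thm:main}.

\begin{prop}
If $\dim G^{n}(\R^{d})>rq+4$, then $\Capa(\mathcal{O}_{n})=0$.
\end{prop}

\begin{proof}
Take $Z_{t}=S_{n}(\mathbf{w})_{0,t}$ and
$Z_{t}^{(k)}=S_{n}(w^{(m_{k})})_{0,t}$, with $\pi$ the identity. For
polynomial functionals of bounded degree, almost-sure convergence implies
$L^{2}$-convergence (\cite{Janson97}, Theorem 6.12). We can thus choose
$m_{k}\uparrow\infty$ so that
$\|Z_{t}^{(k)}-Z_{t}\|_{L^{2}}\leqslant2^{-k/2}$ for all
$t\in\mathcal{D}_{k}$.

The increment $Z_{s,t}=Z_{s}^{-1}\otimes Z_{t}$ is independent of $Z_{s}$. It
has the law of $Z_{1}$ with the component of degree $i$ multiplied by
$(t-s)^{i/2}$. All moments of $Z_{s}$ and $Z_{s}^{-1}$ are bounded uniformly
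in $s$. The identity $Z_{t}-Z_{s}=Z_{s}\otimes(Z_{s,t}-\mathbf{1})$ now gives
$\|Z_{t}-Z_{s}\|_{L^{2}}\leqslant C|t-s|^{1/2}$. It also gives
$|Z_{s,t}-\mathbf{1}|\leqslant C|Z_{s}^{-1}||Z_{t}-Z_{s}|$, so that for
$t-s\geqslant\delta$,
\[
\E\big[|Z_{t}-Z_{s}|^{-\gamma}\big]\leqslant
C\,\E\big[|Z_{s,t}-\mathbf{1}|^{-\gamma}\big]\leqslant
C\,\E\big[|Z_{1}-\mathbf{1}|^{-\gamma}\big].
\]
The last expectation is finite for $\gamma<\dim G^{n}(\R^{d})$, because
$|\log g|\leqslant C|g-\mathbf{1}|$ near $\mathbf{1}$ and the density of
$\log Z_{1}$ is bounded near the origin. Thus Lemma \ref{lem:basic} (2) holds,
and Lemma \ref{lem:neg} holds for all $\gamma<\dim G^{n}(\R^{d})$. Lemma
\ref{lem:union} is valid in any dimension, so the rest of Section 3 applies
with this range of $\gamma$.
\end{proof}

\end{document}
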